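\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newcommand{\head}[2]{\begin{para}\label{#1}\textbf{#2.}\ }
\newcommand{\ind}{\mathop{\raise.2ex\hbox{\ooalign{\hidewidth$|$\hidewidth\cr
  \lower.9ex\hbox{$\smile$}}}}\nolimits}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Cb}{\overline{\rm Cb}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\acl}{{\rm acl}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\trdeg}{{\rm tr.deg}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}

\title{A short proof of the canonical base property\\ for difference fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chatzidakis's theorem that existentially closed
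difference fields have the canonical base property in every characteristic,
and of the general results on supersimple theories on which it rests. The
original proof uses the Zilber dichotomy in positive characteristic. We use
instead an elementary lemma on Frobenius slopes, and obtain the dichotomy as a
corollary.
\end{abstract}

\section*{Introduction}

The canonical base property (CBP) goes back to Pillay's reading \cite{P} of a
theorem of Campana and Fujiki, and owes its name to Moosa and Pillay \cite{MP}.
Informally, it says that in a family of definable sets of finite rank, the
members through a given generic point can be parametrised by sets of rank $1$.
Pillay and Ziegler \cite{PZ} proved it for differential and difference fields of
characteristic $0$ by means of jet spaces. Chatzidakis \cite{Ch} extended it to
difference fields of positive characteristic, and showed that the parametrisation
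already exists over the intersection of the two fields involved.

Our aim is to give a simpler proof of her theorem. Let $(\U,\sigma)$ be a large
existentially closed difference field. Let $F$ be the Frobenius map if the
characteristic is positive, and the identity otherwise. We write $\Cb$ for the
algebraic closure of the canonical base.

\medskip\noindent
\textbf{Theorem \ref{main}.} Let $A,B$ be algebraically closed inversive
difference subfields of $\U$, with $\trdeg(A/A\cap B)$ finite and $B=\Cb(A/B)$.
Then $B=\acl(B_1\ldots B_k)$, where each $\tp(B_i/A\cap B)$ is almost internal
to one of the fields $\Fix(\sigma^nF^{-m})$.

\medskip
This contains Theorem 3.6 of \cite{Ch}. The algebraic form, Theorem $3.6'$ there,
is our Theorem \ref{algebraic}. The original proof has three parts, and we
replace each of them.

The first is the decomposition of a canonical base into orthogonal parts
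\cite[1.16--1.18]{Ch}, proved there by nested minimal counterexamples. We
encode an analysis by a word in certain operators. A single computation shows
that the word can be rotated and that a repeated letter can be deleted, and the
decomposition is read off from a shortest word.

The second is the passage from the CBP to internality over $A\cap B$
\cite[2.1]{Ch}. We obtain it by maximising one rank. Neither the decomposition
nor a reduction to analyses of length two is needed.

The third is the dichotomy theorem of Chatzidakis, Hrushovski and Peterzil
\cite{CHP}: a type of rank $1$ is one-based or non-orthogonal to a fixed field.
This is the deepest ingredient of \cite{Ch}. Its proof goes through virtual
ideals and Zariski geometries, and needed a substantial correction \cite{CH2}.
We do not use it. Jets fail in characteristic $p$ because $\sigma$ may act
inseparably. We show that some twist $\tau=\sigma^nF^{-m}$ acts on jets without
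being nilpotent, and that this already produces the fixed field of $\tau$. The
dichotomy follows (Corollary \ref{dichotomy}); we know of no earlier proof of it
by jets in positive characteristic. Besides elementary algebra, the proof of
Theorem \ref{main} uses only the forking calculus and the basic properties of
ACFA listed in \ref{acfa}.

\medskip
Sections 1, 2 and 3 treat these three parts in turn. References to \cite{Ch}
follow the numbering of its arXiv version.

\medskip
We close with some comments on earlier work. The theorems of Sections 1 and 2
are due to Chatzidakis, except that Proposition \ref{intdescent} was first proved
in \cite{MP} for stable theories. Palac\'\i n and Wagner \cite{PW} reproved that
canonical bases are analysable in non-one-based types. Wagner \cite{W3}
generalised results from the first section of \cite{Ch} to infinite rank, after
developing a theory of ultraimaginaries. Loesch \cite{L} gave a compact version
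of Chatzidakis's proof of the uniform CBP.

Several of our devices are borrowed. Lemma \ref{copy} is related to a lemma of
Lascar \cite[Lemma 2.2]{MP}, and a similar maximisation occurs in
\cite[\S3]{W3}. The auxiliary set $E$ in \ref{andescent} and \ref{decomp} comes
from Step 4 of \cite[1.16]{Ch}, and Lemma \ref{tools}(1) from Step 2 of
\cite[2.1]{Ch}. Lemma \ref{tools}(2) is due to Buechler \cite{Bu} and to
Palac\'\i n and Wagner \cite{PW}, and was applied to the CBP in \cite{HPP}. The
argument for towers in \ref{invariance} is a variant of \cite[3.4]{Ch}. Lemma
\ref{slope} transposes to fields the proof that the first slope of an isocrystal
is rational, as given by Zink \cite{Z}. Lemma \ref{linear} and Step 2 of
\ref{jets} are the argument of Pillay and Ziegler.

\section{Canonical bases in supersimple theories}

\head{setting}{Setting}
Let $T$ be a supersimple theory with elimination of imaginaries; all sets lie in
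a monster model. \emph{Closed} means algebraically closed, and $\cl{AB}$ stands
for $\acl(A\cup B)$. We fix a closed base $C$. All closed sets contain $C$, all
automorphisms fix it pointwise, and \emph{finite rank} means finite SU-rank
over $C$. For closed $B$, let $\Cb(A/B)$ be the least closed $B_0\subseteq B$
with $A\ind_{B_0}B$. We need two facts.
\begin{enumerate}
\item[(1)] If $A$ has finite rank, then $\Cb(A/B)\subseteq\cl{A^1\ldots A^n}$ for
some $B$-independent realisations $A^i$ of $\tp(A/B)$. In particular $\Cb(A/B)$
has finite rank.
\item[(2)] If $A=\Cb(B/A)$ and $A\ind_EB$, then $A=\Cb(E/A)$. Indeed, by
transitivity $A$ and $B$ are independent over $\Cb(E/A)$.
\end{enumerate}
We call $(A,B)$ a \emph{canonical pair} if $A$ and $B$ are closed of finite rank,
$A\cap B=C$, $A=\Cb(B/A)$ and $B=\Cb(A/B)$. Suppose only that $B=\Cb(A/B)$ and
that $A$ is closed of finite rank over $A\cap B$. Then $(\Cb(B/A),B)$ is a
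canonical pair over the base $A\cap B$, by (1) and (2).
\end{para}

\head{blocks}{Blocks, internality and analysability}
A \emph{minimal type} is a type of SU-rank $1$ over a closed set.
Non-orthogonality and conjugation together generate an equivalence relation on
minimal types. Its classes will be called \emph{blocks}, and a union of blocks a
\emph{family}. A family remains one when the base is enlarged.

Let $\cS$ be a family and let $A$ have finite rank. The type $\tp(A/B)$ is
\emph{almost $\cS$-internal} if $A\subseteq\cl{Dc}$, where $D\supseteq B$ is
closed, $D\ind_BA$, and $c$ is a finite tuple of realisations of types in $\cS$
with base in $D$. We omit $\cS$ when it consists of all minimal types. The type
is \emph{$\cS$-analysable} if there is a finite tower of closed sets from $B$ to
$\cl{AB}$ with almost $\cS$-internal steps.
\end{para}

\head{obs}{Observations}
The following properties of types of finite rank are standard; see
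\cite[\S3.4, \S5.1]{W1} and \cite[\S2]{PW}.
\begin{enumerate}
\item[(1)] Almost $\cS$-internality and $\cS$-analysability over $B$ pass to
subsets and to closures of finite unions. They pass from $\tp(A/B)$ to
$\tp(A/B')$ for $B'\supseteq B$, and back when $A\ind_BB'$. Analysability is
transitive in towers.
\item[(2)] If $A\not\subseteq B$, some closed $A_1$ with
$B\subsetneq A_1\subseteq\cl{AB}$ is almost internal over $B$ to a single block.
Repeating this, one reaches $\cl{AB}$ in finitely many steps.
\item[(3)] Two sets which are analysable over $B$ in disjoint families are
independent over $B$. So a type analysable in two disjoint families is
algebraic, and an almost internal $\cS$-analysable type is almost
$\cS$-internal.
\item[(4)] A type almost internal to a block is almost internal to the set of
conjugates of any one member of that block.
\item[(5)] Let $B_0\subseteq B$ have finite rank. If $B$ is almost $\cS$-internal
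(or $\cS$-analysable) over $B_0$, then so is $\Cb(B/A)$ over $\Cb(B_0/A)$.
\end{enumerate}
To see (5), choose $B^1,\ldots,B^n$ for $\tp(B/A)$ as in \ref{setting}(1). Then
$B^1_0\ldots B^n_0$ is independent from $A$ over $\Cb(B_0/A)$, and (1) applies.
\end{para}

\head{copy}{Lemma}
Let $L\subseteq A$ be closed of finite rank, and let $B$ be closed with
$A\cap B=C$. Let $A'$ realise $\tp(A/B)$, with $A'\ind_BA$. Then $A\cap A'=C$,
and if $\SU(L/A')\le\SU(L/B)$ then $L\ind_CB$.
\end{para}

\begin{proof}
We have $A'\cap B=A\cap B=C$, and $A\cap A'\subseteq B$ by independence. Since
$\SU(L/A'B)=\SU(L/B)$, the inequality says that $\tp(L/A'B)$ forks neither over
$A'$ nor over $B$. Its canonical base then lies in $A'\cap B=C$.
\end{proof}

\head{andescent}{Proposition}
Let $A,B$ be closed, with $A$ of finite rank, and let $\cS$ be a family. If $A$
is $\cS$-analysable over $B$, it is $\cS$-analysable over $A\cap B$.
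\end{para}

\begin{proof}
Take $C=A\cap B$ as base. Let $A_0$ be the largest closed subset of $A$ which is
$\cS$-analysable over $C$, and suppose $A_0\ne A$. By \ref{obs}(2) we may shrink
$A$ so that $\tp(A/A_0)$ is non-algebraic and almost internal to a block $\cS'$.
This block is disjoint from $\cS$, by maximality of $A_0$.

Among the closed sets $B$ with $A\cap B=C$ and $\tp(A/B)$ $\cS$-analysable, choose
one with $\SU(A/B)$ maximal. We may assume $B=\Cb(A/B)$. Put
\[B_0=\Cb(A_0/B),\qquad E=\Cb(B/\cl{AB_0}).\]
By \ref{obs}(5), $B_0$ is $\cS$-analysable over $C$, while $B$, and hence $E$, is
$\cS'$-analysable over $B_0$. As $E\subseteq\cl{AB}$, the type $\tp(E/B)$ is
analysable both in $\cS$ and in $\cS'$. So $E\subseteq B$, and $A\ind_EB$ gives
$B=E\subseteq\cl{AB_0}$. Thus $B$ is $\cS$-analysable over $A$.

Let $A'$ be as in Lemma \ref{copy}. Then $B$ is $\cS$-analysable over $A'$, and
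therefore so is $A$. Maximality gives $\SU(A/A')\le\SU(A/B)$, so $A\ind_CB$ by
the lemma. But then $A$ is $\cS$-analysable over $C$, a contradiction.
\end{proof}

\head{words}{Words}
Let $\cS$ be a block and $A$ a closed set of finite rank. Suppose that $A$ is
$\cS$-analysable over each of two closed subsets $A_1,A_2$. By \ref{andescent},
$A_1$ is $\cS$-analysable over $A_1\cap A_2$, and hence so is $A$. There is thus
a least such subset, which we denote by $R_\cS(A)$. By \ref{andescent} again,
for every closed $B$,
\[\tp(A/B)\hbox{ is $\cS$-analysable}\iff R_\cS(A)\subseteq B.\]
It follows that $R_\cS\cl{AA'}=\cl{R_\cS(A)R_\cS(A')}$.

A \emph{word} is a finite composition $w$ of operators $R_\cS$, its
\emph{letters}. Every word is monotone, commutes with automorphisms, and
satisfies $w(A)\subseteq A$ and $w\cl{AA'}=\cl{w(A)w(A')}$. Consequently, for
closed $E$ of finite rank,
\[A=\Cb(E/A)\ \hbox{ and }\ w(E)\subseteq A\quad\Longrightarrow\quad
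w(A)\subseteq w(E).\tag{$*$}\]
Indeed, $A\subseteq\cl{E^1\ldots E^n}$ for some conjugates $E^i$ of $E$ over $A$,
and $w(E^i)=w(E)$.
\end{para}

\head{decomp}{Theorem}
Let $(A,B)$ be a canonical pair. There are distinct blocks $\cS_1,\ldots,\cS_k$
and canonical pairs $(A_i,B_i)\ne(C,C)$ such that $A_i$ and $B_i$ are
$\cS_i$-analysable over $C$, and
\[A=\cl{A_1\ldots A_k},\qquad B=\cl{B_1\ldots B_k}.\]
The $A_i$ are independent over $C$, and so are the $B_i$.
\end{para}

\begin{proof}
By $(*)$, a word $w$ satisfies $w(A)=C$ if and only if $w(B)=C$. Call such a word
\emph{null}. Null words exist by \ref{obs}(2).

\smallskip\noindent
\textbf{Claim.} Let $R$ be a letter and $v$ a word such that $vR$ is null. Then
$Rv$ is null. If $R$ occurs in $v$, then $v$ is null.

\smallskip
Put $B_0=R(B)$ and $E=\Cb(B/\cl{AB_0})$. By \ref{obs}(5) we have
$R(E)\subseteq B_0\subseteq B$, and by \ref{setting}(2) we have $A=\Cb(E/A)$.
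Since $v(B_0)=C$, we get $v(E)\subseteq v\cl{AB_0}\subseteq A$. Hence
$v(A)\subseteq v(E)\subseteq E$ by $(*)$, and
\[Rv(A)\subseteq A\cap R(E)\subseteq A\cap B=C.\]
If $R$ occurs in $v$, then $v(E)\subseteq R(E)$, so that already
$v(A)\subseteq A\cap R(E)=C$. This proves the claim.

\smallskip
Take a shortest null word. By the claim, its cyclic permutations are null, and
its letters $R_{\cS_1},\ldots,R_{\cS_k}$ are distinct. For each $i$, one of these
permutations has the form $R_{\cS_i}v_i$. Put $A_i=v_i(A)$ and $B_i=v_i(B)$. These
sets are $\cS_i$-analysable over $C$, and differ from $C$ because $v_i$ is not
null. Independence follows from \ref{obs}(3).

Over $A_i$, the set $A$ is analysable in $\bigcup_{j\ne i}\cS_j$. No block lies
in all $k$ of these families, so $A=\cl{A_1\ldots A_k}$ by \ref{obs}(2),(3).

Finally, $\Cb(B_i/A)$ is an $\cS_i$-analysable subset of $A$, so it lies in $A_i$
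by \ref{obs}(3). Conversely, write $A\subseteq\cl{B^1\ldots B^n}$ as in
\ref{setting}(1) and apply $v_i$. We get $A_i\subseteq\cl{B_i^1\ldots B_i^n}$, and
the latter set is independent from $A$ over $\Cb(B_i/A)$. Hence
$A_i=\Cb(B_i/A)=\Cb(B_i/A_i)$. The assertions about $B$ are symmetric.
\end{proof}

\head{onebased}{Remark}
No $\cS_i$ contains a one-based type. Otherwise $\tp(A_i/C)$ would be one-based,
by \ref{obs}(4) and Wagner's theorem that analyses preserve one-basedness
\cite{W2}. This would give $A_i\ind_CB_i$, so $A_i=C$. With \ref{obs}(4) and the
end of \ref{setting}, we thus recover all of \cite[1.16 and 1.18]{Ch}. This remark
is not used below.
\end{para}

\section{Theories with the CBP}

We keep the setting of Section 1. The theory $T$ \emph{has the CBP} if $\tp(B/A)$
is almost internal whenever $A,B$ are closed, of finite rank over $A\cap B$, and
$B=\Cb(A/B)$.

For closed $A$ of finite rank, let $\ell(A)$ be the largest closed subset of $A$
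which is almost internal over $C$. By \ref{obs}(2), a closed subset of $A$ which
meets $\ell(A)$ in $C$ is equal to $C$.

\head{tools}{Lemma}
Let $A$ be closed of finite rank.
\begin{enumerate}
\item[(1)] If $\tp(A/B)$ is almost internal and $L\subseteq A$, there is a closed
$X\supseteq B$ with $X\ind_BL$ and $A\subseteq\cl{XL}$.
\item[(2)] If $X$ is closed of finite rank and $X\ind_C\ell(A)$, then $X\ind_CA$.
\end{enumerate}
\end{para}

\begin{proof}
(1) Write $A\subseteq\cl{Dc}$ as in \ref{blocks}. Let $c'$ be a maximal subtuple
of $c$ with $c'\ind_DL$, and put $X=\cl{Dc'}$. Every other member of $c$ has rank
at most $1$ over $X$ and forks with $L$ over $X$, so it lies in $\cl{XL}$.

(2) Take a tower $C=X_0\subseteq\cdots\subseteq X_n=X$ with almost internal
steps. If $X_i\ind_CA$, then $\Cb(X_{i+1}/A)\subseteq\ell(A)$ by \ref{obs}(5).
Since $X_{i+1}\ind_C\ell(A)$, transitivity gives $X_{i+1}\ind_CA$.
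\end{proof}

\head{intdescent}{Proposition}
(CBP) Let $A,B$ be closed, with $A$ of finite rank. If $A$ is almost internal
over $B$, it is almost internal over $A\cap B$.
\end{para}

\begin{proof}
Take $C=A\cap B$ as base and put $L=\ell(A)$. Among the closed sets $B$ with
$A\cap B=C$ and $\tp(A/B)$ almost internal, choose one with $\SU(L/B)$ maximal.
Let $X$ be given by \ref{tools}(1). Then $X\cap L=B\cap L=C$, so
\[A\cap X=C,\qquad A\subseteq\cl{XL},\qquad \SU(L/X)=\SU(L/B).\]
These three properties persist when we replace $X$ by $\Cb(A/X)$. The CBP then
says that $X$ is almost internal over $A$.

Let $A'$ realise $\tp(A/X)$, with $A'\ind_XA$. Both $X$ and $L$ are almost
internal over $A'$, hence so is $A$. As $A\cap A'=C$, maximality gives
$\SU(L/A')\le\SU(L/X)$. So $L\ind_CX$ by \ref{copy}, and $A\ind_CX$ by
\ref{tools}(2). Since $A\subseteq\cl{XL}$, this forces $A=L$.
\end{proof}

\head{strong}{Theorem}
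(CBP) If $A,B$ are closed, of finite rank over $A\cap B$, and $B=\Cb(A/B)$, then
$\tp(B/A\cap B)$ is almost internal.
\end{para}

\begin{proof}
Apply \ref{intdescent} to $\tp(B/A)$.
\end{proof}

The same tools give the result from which the uniform CBP is deduced in
\cite[2.5, 2.6]{Ch}. It is not needed in Section 3.

\head{least}{Corollary}
(CBP) If $A$ is closed of finite rank, there is a least closed set over which $A$
is almost internal.
\end{para}

\begin{proof}
By \ref{intdescent}, it suffices to show that if $A$ is almost internal over two
closed subsets $A_1,A_2$, then it is almost internal over $A_1\cap A_2$. Take this
intersection as the base $C$. Then $A_2\subseteq L=\ell(A)$ by \ref{intdescent}.
Lemma \ref{tools}(1) gives closed sets $X\supseteq A_2$ and $Y\supseteq A_1$ with
\[X\ind_{A_2}L,\quad A\subseteq\cl{XL},\qquad
Y\ind_{A_1}A_2,\quad A\subseteq\cl{YA_2}.\]
Replace $Y$ by $\Cb(A/Y)$, so that it has finite rank, and put $E=\Cb(Y/X)$. Then
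$A\ind_{EA_2}X$, whence $A\subseteq\cl{EL}$. By \ref{strong}, $A$ is therefore
almost internal over $X\cap Y$, and by \ref{intdescent} over $A\cap X\cap Y$. This
last set is $C$, because $L\cap X\cap Y=A_2\cap Y=C$.
\end{proof}

\section{The CBP for existentially closed difference fields}

\head{acfa}{Setting}
Let $(\U,\sigma)$ be a sufficiently saturated model of ACFA. We use the following
facts from \cite[\S1, \S2]{CH}. The theory of $\U$ is supersimple and eliminates
imaginaries. Its closed sets are the algebraically closed subfields $K$ with
$\sigma(K)=K$. For these, independence is algebraic independence (freeness), and
finite rank means finite transcendence degree. If $\tau=\sigma^nF^{-m}$ with
$n\ge1$ and $m\in\mathbb Z$, then $(\U,\tau)$ is again a model of ACFA
\cite[1.12]{CH}.

For closed $A$ and $B$, the least algebraically closed subfield of $B$ over which
$A$ is free from $B$ is $\sigma$-invariant, by uniqueness. It therefore equals
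$\Cb(A/B)$. A type is \emph{almost $\Fix(\tau)$-internal} if the tuple $c$ in
\ref{blocks} can be taken in the fixed field of $\tau$. We write $K^s$ for the
separable closure of $K$. In \ref{lattices}--\ref{fixed} the characteristic is
$p>0$.
\end{para}

\head{lattices}{Lattices}
Let $K\subseteq L$ be closed, with $\trdeg(L/K)=d<\infty$. A \emph{lattice} of
$L/K$ is a field $M=K(t)^s$, where $t$ is a finite tuple with $K(t)^\alg=L$. As
$K$ is perfect, $t$ can be chosen to be a transcendence basis, and so
$[M:F(M)]=p^d$. Any two lattices satisfy $F^k(M)\subseteq M'\subseteq F^{-k}(M)$
for some $k$. A field lying between two lattices is finite over the smaller one,
so it is a lattice. In particular, the compositum of two lattices is a lattice.

The commutative group $\Gamma$ generated by $\sigma$ and $F$ permutes the
lattices. For $\gamma\in\Gamma$, define an integer $\delta(\gamma)$ by
\[p^{\delta(\gamma)}=[N:\gamma M]\,/\,[N:M],\]
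where $N$ is any lattice containing $M$ and $\gamma M$. By multiplicativity of
degrees, $\delta$ does not depend on $M$ or $N$, and is a homomorphism with
$\delta(F)=d$.

Say that $\gamma$ is \emph{integral} on $L/K$ if $\gamma M\subseteq M$ for some
lattice $M$. In that case $\delta(\gamma)\ge0$, with equality exactly when
$\gamma M=M$. Let $\Gamma(L/K)$ be the set of integral elements.
\end{para}

\head{invariance}{Lemma}
Let $\cS$ be a block. The set $\Gamma(L/K)$ is the same for all $L\ne K$ such that
$\tp(L/K)$ is $\cS$-analysable.
\end{para}

\begin{proof}
We first check three properties. All extensions $L/K$, $L'/K'$, $L'/L$ below are
extensions of closed fields, of finite transcendence degree.

(a) \emph{If $K\subseteq K'$, then $\Gamma(L/K)\subseteq\Gamma(\cl{LK'}/K')$.}
Indeed, if $\gamma$ maps $K(t)^s$ into itself, it maps $K'(t)^s$ into itself.

(b) \emph{If $K\subseteq K'$, $L\subseteq L'$ and $L\ind_KK'$, then
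$\Gamma(L'/K')\subseteq\Gamma(L/K)$.} Extend a transcendence basis $t$ of $L/K$ to
a transcendence basis $(t,u)$ of $L'/K'$. The field $K'(t,u)^s$ is separable over
$K(t)$, so it meets $L$ in $M=K(t)^s$. Hence, for any lattice $M'$ of $L'/K'$, the
field $M'\cap L$ lies between $F^kM$ and $F^{-k}M$ for some $k$. It is thus a
lattice, and it is $\gamma$-stable if $M'$ is.

(c) \emph{If $K\subseteq L\subseteq L'$, then
$\Gamma(L'/K)=\Gamma(L'/L)\cap\Gamma(L/K)$.} One inclusion follows from (a) and
(b). For the other, let $M=K(t)^s$ and $L(u)^s$ be $\gamma$-stable lattices. As
$L=\bigcup_kF^{-k}M$, the tuple $\gamma(u)$ is separably algebraic over
$(F^{-k}M)(u)$ for some $k$. Then $K(F^{-k}t,u)^s$ is $\gamma$-stable.

By (a) and (b), $\Gamma(\cl{Ka}/K)$ does not change when $\tp(a/K)$ is replaced
by a non-forking extension. Non-orthogonal minimal types have non-forking
extensions with interalgebraic realisations. So this set has a constant value
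$\Gamma_\cS$ on the types in $\cS$.

Now let $L\ne K$ be almost $\cS$-internal over $K$. There is a tower
$K\subseteq D_0\subset\cdots\subset D_k$ with $D_0\ind_KL$ and $L\subseteq D_k$,
in which $D_i$ is the closure of $D_{i-1}$ and one realisation of a type in $\cS$
over $D_{i-1}$. By (c) and (b), $\Gamma_\cS\subseteq\Gamma(L/K)$. If $i$ is least
with $L\subseteq D_i$, then $\cl{LD_{i-1}}=D_i$, and (a) gives the reverse
inclusion. The analysable case follows by (c).
\end{proof}

\head{slope}{Lemma}
If $L\neq K$, there are coprime integers $n\ge1$ and $m$ such that
$\tau=\sigma^nF^{-m}$ is integral on $L/K$, but no $\tau^kF^{-1}$ with $k\ge1$ is.
\end{para}

\begin{proof}
If $\gamma$ is integral, so are $\gamma F$ and the positive powers of $\gamma$.
Conversely, if $\gamma^kM\subseteq M$, then the compositum of
$M,\gamma M,\ldots,\gamma^{k-1}M$ is $\gamma$-stable. Hence, for $n\geq 1$, the
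integrality of $\sigma^nF^{-m}$ depends only on $m/n$, and holds on an initial
segment $\Lambda$ of $\mathbb Q$. This segment is non-empty, since
$\sigma M\subseteq F^{-k}M$ for some $k$. It is bounded above by
$\delta(\sigma)/d$. It suffices to show that $\lambda=\sup\Lambda$ belongs to
$\Lambda$, for we can then write $\lambda=m/n$ in lowest terms.

Choose integers $n\ge1$ and $m$ with $0\le m-n\lambda<1/(d+1)$. This is clear if
$\lambda$ is rational, and otherwise follows from the density of the $n\lambda$
modulo $1$. Put $\gamma=\sigma^nF^{-m}$. Since $m/n-1/(n(d+1))<\lambda$, the
element $\gamma^{d+1}F$ is integral, so $\gamma^{d+1}N\subseteq F^{-1}N$ for some
lattice $N$. Let $M_i$ be the compositum of $N,\gamma N,\ldots,\gamma^{d+i}N$. Then
\[M_0\subseteq M_1\subseteq\cdots\subseteq M_{d+1}\subseteq F^{-1}M_0 .\]
As $[F^{-1}M_0:M_0]=p^d$, we have $M_i=M_{i+1}$ for some $i\le d$, and then
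$\gamma M_i\subseteq M_i$. Thus $m/n\in\Lambda$, which forces $m/n=\lambda$.
\end{proof}

\head{fixed}{Fixed fields}
Let $\tau=\sigma^nF^{-m}$, with $n\ge1$ and $m$ coprime. Let $K$ be closed and
$a\in\Fix(\tau)\setminus K$. Then $K(a,\sigma a,\ldots,\sigma^{n-1}a)^s$ is a
lattice of $\cl{Ka}/K$ which $\tau$ maps onto itself. So $\tau^{-1}$ is integral
on $\cl{Ka}/K$.

Moreover $\delta(\tau)=0$, that is, $n\delta(\sigma)=md$, where
$d=\trdeg(\cl{Ka}/K)$. Thus $n$ divides $d$, and $1\le d\le n$ gives $d=n$. This
holds for every closed $K$ not containing $a$, so $\tp(a/K)$ is minimal.
\end{para}

From now on the characteristic is arbitrary. In characteristic $0$ we take
$\tau=\sigma$; the non-algebraic types in $\Fix(\sigma)$ are clearly minimal.

\head{linear}{Lemma}
Let $A$ be closed, let $\varphi$ be a $\tau$-semilinear endomorphism of $\U^r$
with matrix over $A$, and let $I$ be a subspace with $\varphi(I)\subseteq I$. Then
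the field of definition of the subspace $W=\varphi^r(I)$ is almost
$\Fix(\tau)$-internal over $A$.
\end{para}

\begin{proof}
The iterated images of a $\varphi$-stable subspace are constant from the $r$-th
on. So $\varphi$ is bijective on $W$ and on $V=\varphi^r(\U^r)$. Let $Q$ be the
matrix of $\varphi$ in some basis of $V$. The equation $Q\tau(H)=H$ has an
invertible solution, because $(\U,\tau)$ is existentially closed. Hence $V$ has a
basis $v$ of vectors fixed by $\varphi$. As $V$ is defined over $A$, we may choose
$v$ independent over $A$ from the field of definition of $W$. In this basis
$\varphi$ acts as $\tau$ on coordinates. The reduced echelon matrix of $W$ is
unique, so its entries are fixed by $\tau$. Thus $W$ is defined over
$\Fix(\tau)(v)$.
\end{proof}

\head{isolated}{Lemma}
Let $(A,B)$ be a canonical pair, $t$ a transcendence basis of $A/C$, and $Z$ the
algebraic locus of $t$ over $B$. Then $t$ is an isolated point of
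$Y=\bigcap\{\alpha(Z):\alpha\in\Aut(\U/A)\}$.
\end{para}

\begin{proof}
The Zariski closed set $Y$ is invariant under $\Aut(\U/A)$, so it and its
components are defined over $A$. Let $t'$ be a generic point over $\cl{AB}$ of a
component through $t$. Then $t'\in Z$ and $t'$ specialises to $t$ over $B$, so
$t'$ also has locus $Z$ over $B$. Since $t'$ is free from $B$ over $A$,
\[\trdeg(B/C(t'))=\trdeg(B/C(t))=\trdeg(B/A)=\trdeg(B/A(t')).\]
Thus $B$ is free from $A(t')$ both over $A$ and over $C(t')$. The field-theoretic
canonical base of $B$ over $A(t')^\alg$ therefore has algebraic closure
$\Cb(B/A)=A$, and lies in $C(t')^\alg$. So $A\subseteq C(t')^\alg$. Comparing
transcendence degrees, we find that $t'$ lies in $A$, so the component is a point.
\end{proof}

\head{taylor}{Jets}
Keep the notation of \ref{isolated}, and assume that $M=C(t)^s$ satisfies
$\tau M\subseteq M$. (In characteristic $0$, $M=A$.) Put $N=B(t)^s$. In the
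polynomial ring $\U[X]$, let $\fm$ be the ideal of the point $t$ and $\fp$ the
ideal of $Z$. The ideal $\fp$ is prime and is generated by polynomials over $B$.
For $j\ge1$, let $P_j=\U[X]/\fm^{j+1}$, with basis the monomials in $X-t$ of
degree at most $j$. Let $I_j$ be the image of $\fp$ in $P_j$. It is a subspace
defined over $\cl{AB}$.

By Hensel's lemma, the substitution $t\mapsto X$ extends uniquely to homomorphisms
\[\theta:M\to P_j\ \hbox{ over $C$},\qquad \theta_B:N\to P_j/I_j\ \hbox{ over $B$},\]
which reduce to the inclusion modulo $\fm$. These are the Taylor expansions at
$t$, on affine space and on $Z$. The values of $\theta$ have coefficients in $A$.
By uniqueness, $\theta_B$ agrees on $M$ with $\theta$ modulo $I_j$.

Let $\varphi$ be the ring endomorphism of $P_j$ which acts as $\tau$ on $\U$ and
sends $X$ to $\theta(\tau t)$. It is well defined, since
$\theta(\tau t)\equiv\tau t$ modulo $\fm$. Its matrix has entries in $A$, so it
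commutes with the action of $\Aut(\U/A)$ on coefficients. We have
\[\varphi\theta=\theta\tau\qquad\hbox{and}\qquad\varphi(I_j)\subseteq I_j.\]
The first relation holds on $C(t)$ and modulo $\fm$, hence on $M$ by the
uniqueness in Hensel's lemma. For the second, let $h\in B[X]$ vanish at $t$.
Modulo $I_j$, the element $\varphi(h)$ equals
$h^\tau(\theta_B(\tau t))=\theta_B(\tau(h(t)))=0$.
\end{para}

\head{jets}{Proposition}
Let $(A,B)\ne(C,C)$ be a canonical pair, with $A$ and $B$ analysable over $C$ in a
block $\cS$. Then $\tp(B/A)$ is almost $\Fix(\tau)$-internal, for some
$\tau=\sigma^nF^{-m}$ with $n\ge1$ and $m$ coprime.
\end{para}

\begin{proof}
Note that $A\not\subseteq B$ and $B\not\subseteq A$. In characteristic $p$, let
$\tau$ be given by Lemma \ref{slope} for $A/C$, and choose the transcendence
basis $t$ so that $M=C(t)^s$ is $\tau$-stable. We use the notation of
\ref{taylor}.

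\smallskip\noindent
\textbf{Step 1.} $\tau M=M$.

This is clear in characteristic $0$, so assume $p>0$. By Lemma \ref{isolated} and
the Nullstellensatz, there is $j\geq 1$ with
\[\fm^j\subseteq\fm^{j+1}+\sum_{\alpha\in\Aut(\U/A)}\alpha(\fp).\]
Put $r=\dim P_j$ and $W=\varphi^r(I_j)$. We show that $W$ is not defined over $A$.

By Lemma \ref{invariance}, $\Gamma(\cl{AB}/B)=\Gamma(A/C)$, so $\tau^rF^{-1}$ is
not integral on $\cl{AB}/B$. Hence $\tau^r(N)=B(\tau^rt)^s$ is not contained in
$N^p$. As $N^p$ is separably closed and contains $B$, some $u=\tau^r(t_i)$ lies in
$M\setminus N^p$. Let $f=X_i-t_i$, so that $\varphi^r(f)=\theta(u)-u$.

Choose a separating transcendence basis $s\subseteq t$ of $B(t)/B$, and let $y$ be
the corresponding subtuple of $X-t$. Then $P_j/I_j=\U[y]/(y)^{j+1}$, and the
linear part of $\theta_B(u)-u$ is $\sum_k(\partial u/\partial s_k)y_k$. This is
non-zero, because $s$ is a $p$-basis of $N$ and $u\notin N^p$. Therefore
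$(\theta_B(u)-u)^j\ne0$, that is,
\[\varphi^r(f^j)\notin I_j.\]
On the other hand $f^j\in\sum_\alpha\alpha(I_j)$, by the choice of $j$, and so
$\varphi^r(f^j)\in\sum_\alpha\alpha(W)$. As $W\subseteq I_j$, some $\alpha$ moves
$W$.

The field of definition of $W$ lies in $\cl{AB}$. Its type over $A$ is thus
non-algebraic and $\cS$-analysable, and it is almost $\Fix(\tau)$-internal by
Lemma \ref{linear}. By \ref{obs}(3), $\cS$ contains one of the minimal types
realised in $\Fix(\tau)$. By \ref{fixed} and \ref{invariance}, $\tau^{-1}$ is then
integral on $A/C$. So $\delta(\tau)=0$ for $A/C$, and $\tau M=M$.

\smallskip\noindent
{\bf Step 2.} Conclusion.

Now let $j$ be arbitrary. The image of $\varphi$ is a subring of $P_j$ containing
$\U$ and $\theta(\tau M)=\theta(M)$, hence containing $X$. So $\varphi$ is
bijective, and $\varphi(I_j)=I_j$. By Lemma \ref{linear}, the field of definition
$E_j$ of $I_j$ is almost $\Fix(\tau)$-internal over $A$.

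By Krull's intersection theorem, $\fp=\bigcap_j(\fp+\fm^{j+1})$. An automorphism
fixing $A$ and all the $E_j$ therefore fixes the field of definition of $Z$. This
field and $C$ generate a field with algebraic closure $\Cb(A/B)=B$. Since $B$ has
finite rank, $B\subseteq\cl{AE_1\ldots E_j}$ for some $j$, and the result follows.
\end{proof}

\head{main}{Theorem}
The theory of $(\U,\sigma)$ has the CBP. More precisely, let $A,B$ be closed, with
$\SU(A/A\cap B)$ finite and $B=\Cb(A/B)$. Then $B=\cl{B_1\ldots B_k}$, where each
$\tp(B_i/A\cap B)$ is almost $\Fix(\tau_i)$-internal, for some
$\tau_i=\sigma^{n_i}F^{-m_i}$ with $n_i\ge1$ and $m_i$ coprime.
\end{para}

\begin{proof}
Take $C=A\cap B$ as base. Theorem \ref{decomp} splits the canonical pair
$(\Cb(B/A),B)$ into pairs $(A_i,B_i)$, analysable in blocks $\cS_i$. By
\ref{jets}, $B_i$ is almost $\Fix(\tau_i)$-internal over $A_i$, hence over $A$.
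This proves the CBP.

Theorem \ref{strong} now shows that $\tp(B_i/C)$ is almost internal, hence almost
$\cS_i$-internal by \ref{obs}(3). As $\tp(B_i/A_i)$ is not algebraic,
\ref{obs}(3) also shows that $\cS_i$ contains a type realised in $\Fix(\tau_i)$.
We conclude by \ref{obs}(4).
\end{proof}

\head{dichotomy}{Corollary}
(\cite{CH}, \cite{CHP}) A minimal type which is not one-based is non-orthogonal to
a minimal type realised in some $\Fix(\sigma^nF^{-m})$.
\end{para}

\begin{proof}
Let $K$ be the base of the type. There are a finite tuple $a$ of realisations and
a closed $B\supseteq K$ such that $A=\cl{Ka}$ and $B$ are dependent over
$C=A\cap B$. We may assume $B=\Cb(A/B)$. Apply Theorem \ref{main} to the subset
$\Cb(B/A)\ne C$ of $A$. It shows that $a$ forks with a tuple $c$ from some
$\Fix(\tau)$, over some closed $D\supseteq C$. Then some $a_i$ forks with some
$c_j$ over $Da_{<i}c_{<j}$.
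\end{proof}

We end with the algebraic form of the theorem. Here difference subfields need not
be algebraically closed or inversive.

\head{algebraic}{Theorem}
Let $A,B$ be difference subfields of $\U$ and $C=A\cap B$. Assume that
$\trdeg(A/C)$ is finite and that $A^\alg\cap B^\alg=C^\alg=\sigma(C^\alg)$. Let
$D$ be generated over $C$ by the elements of $B$ which lie in some field $G(e)$,
where $G\supseteq C$ is an algebraically closed difference field free from $B$
over $C$, and $e$ is a tuple from some $\Fix(\sigma^nF^m)$ with $n\ge1$. Then $A$
is free from $B$ over $D$.
\end{para}

\begin{proof}
The field $K=C^\alg$ is closed, and so is $A^\alg$, by finiteness of the
transcendence degree. Each element of $\acl(B)$ is sent into $B^\alg$ by a power
of $\sigma$, so $A^\alg\cap\acl(B)=K$. Apply Theorem \ref{main} to
$\Cb(A/\acl(B))$. It remains to show that $L\subseteq D^\alg$ whenever
$L\subseteq\acl(B)$ is closed and almost $\Fix(\tau)$-internal over $K$.

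It is enough to find, in the perfect inversive hull of $B$, a finite tuple $d$
such that $L\subseteq K(d)^\alg$ and $d\in G'(e')$, where $G'$ is closed,
$G'\ind_KB$, and $e'$ is fixed by a positive power of $\tau$. Indeed, a power of
$\sigma F$ moves $d$ into $B$ and preserves these conditions. So we may assume
that $B$ is perfect and inversive, and replace $C$ by $B\cap K$. Then $B/C$ is
regular, so that freeness from $B$ over $C$ implies linear disjointness.

Choose a closed $G\supseteq K$ with $G\ind_KB$ and
$L\subseteq(G\cdot\Fix(\tau))^\alg$. The compositum $BG$ is $\tau$-invariant, hence
linearly disjoint from $\Fix(\tau)$ over their intersection. As
$L\subseteq(BG)^\alg$, we get $L\subseteq G(e)^\alg$ for a finite tuple $e$ from
$BG\cap\Fix(\tau)$. There is a least field $C(g)\subseteq G$ with $e\in B(g)$: it
is generated over $C$ by the field of definition of the ideal of $(B,e)$ over
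$G$. We can take $g$ finite, and $\tau(C(g))=C(g)$ by uniqueness.

Let $Y$ be the algebraic locus of $(g,e)$ over $B$, and let $d\in B$ generate its
field of definition. Then $e\in C(d,g)^\alg$, so
\[L\subseteq G(d)^\alg\cap B^\alg=K(d)^\alg.\]

The ring $C(g)\otimes_CK$ has finitely many minimal primes, corresponding to the
geometric components of $Y$. Some power $\rho$ of $\tau$ fixes all of them. Each
then gives a $\rho$-difference field $K(g')$, which we embed in $(\U,\rho)$ over
$K$. Take infinitely many realisations $g_i$ of each of the types $\tp(g'/K)$, so
that $B$ and all the $g_i$ are independent over $K$. Let $G'$ be the closed field
generated by $K$ and the $g_i$.

By linear disjointness, $g\mapsto g_i$ extends to a $B$-isomorphism
$B(g)\to B(g_i)$ commuting with $\rho$. The image $e_i$ of $e$ is thus fixed by
$\rho$. The points $(g_i,e_i)$ include infinitely many independent generic points
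of each component of $Y$, so they are Zariski dense in $Y$. Hence $Y$ is defined
over the field they generate, and $d\in G'(e')$ for some tuple $e'$ from
$\Fix(\rho)$.
\end{proof}

\head{inversive}{Remark}
The condition $\sigma(C^\alg)=C^\alg$ is not written in \cite[Theorem $3.6'$]{Ch}.
It is automatic when $A$ and $B$ are inversive, and cannot be omitted in general.
Let $x,u,v$ be transformally independent over $\mathbb Q$, let $C$ be generated by
their transforms under $\sigma^i$ for $i\ge1$, and put $A=C(x,ux+v)$, $B=C(u,v)$.
Then $A^\alg\cap B^\alg=C^\alg$, and $A,B$ are not free over $C$. But $D=C$, since
$B\subseteq\sigma^{-1}(C)$ and $(G\cdot\Fix(\sigma^n))\cap\sigma^{-1}(G)=G$ for
every difference subfield $G$.
\end{para}

\begin{thebibliography}{CHP}

\bibitem[Bu]{Bu} S. Buechler, Vaught's conjecture for superstable theories of
finite rank, Ann. Pure Appl. Logic 155 (2008), 135--172.

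\bibitem[Ch]{Ch} Z. Chatzidakis, A note on canonical bases and one-based types in
supersimple theories, Confluentes Math. 4 (2012); arXiv:1201.0134.

\bibitem[CH]{CH} Z. Chatzidakis, E. Hrushovski, Model theory of difference fields,
Trans. Amer. Math. Soc. 351 (1999), 2997--3071.

\bibitem[CH2]{CH2} Z. Chatzidakis, E. Hrushovski, Revisiting virtual difference
ideals, arXiv:1608.08438.

\bibitem[CHP]{CHP} Z. Chatzidakis, E. Hrushovski, Y. Peterzil, Model theory of
difference fields, II: Periodic ideals and the trichotomy in all characteristics,
Proc. London Math. Soc. (3) 85 (2002), 257--311.

\bibitem[HPP]{HPP} E. Hrushovski, D. Palac\'\i n, A. Pillay, On the canonical base
property, arXiv:1205.5981.

\bibitem[L]{L} M. Loesch, Additive covers and the canonical base property,
arXiv:2011.09995.

\bibitem[MP]{MP} R. Moosa, A. Pillay, On canonical bases and internality criteria,
Illinois J. Math. 52 (2008), 901--917.

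\bibitem[P]{P} A. Pillay, Model-theoretic consequences of a theorem of Campana and
Fujiki, Fund. Math. 174 (2002), 187--192.

\bibitem[PW]{PW} D. Palac\'\i n, F. O. Wagner, Ample thoughts, arXiv:1104.0179.

\bibitem[PZ]{PZ} A. Pillay, M. Ziegler, Jet spaces of varieties over differential
and difference fields, Selecta Math. (N.S.) 9 (2003), 579--599.

\bibitem[W1]{W1} F. O. Wagner, \emph{Simple theories}, Kluwer, Dordrecht, 2000.

\bibitem[W2]{W2} F. O. Wagner, Some remarks on one-basedness, J. Symbolic Logic 69
(2004), 34--38.

\bibitem[W3]{W3} F. O. Wagner, Plus ultra, arXiv:1201.1114.

\bibitem[Z]{Z} Th. Zink, \emph{Cartiertheorie kommutativer formaler Gruppen},
Teubner, Leipzig, 1984.

\end{thebibliography}
\end{document}
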